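\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\I}{\mathds 1}
\newcommand{\e}{\mathrm e}
\newcommand{\vv}{\varepsilon}
\newcommand{\pd}{\pi^{(\delta)}}
\newcommand{\bd}{b^{(\delta)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of $L^2$-Wasserstein contraction]{A short proof of the $L^2$-Wasserstein contraction of modified Euler schemes with high diffusivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an SDE whose drift may grow super-linearly and is dissipative only outside a ball. Bao and Hao proved that its tamed and projected Euler schemes contract the $L^2$-Wasserstein distance once the noise is strong enough. Their argument rests on a specially built weighted cost and a Lyapunov inequality for the weight. We give a proof that needs neither. A last-exit decomposition shows that, from any starting point, the scheme is unlikely to lie in the ball a short time later. Jensen's inequality then yields contraction of the synchronous coupling. As a by-product, the admissible step size no longer depends on the noise intensity or on the dimension.
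\end{abstract}

\maketitle

\section{Background and main result}

\subsection{Background}
For drifts that are dissipative only at infinity, contraction in the $L^1$-Wasserstein distance is known for diffusions \cite{Eberle}, for their Euler schemes \cite{EM}, and for schemes adapted to super-linear growth \cite{BMW}. The $L^2$ case, which is the one that leads to Poincar\'e inequalities, was treated by Monmarch\'e \cite{M23} for diffusions with high diffusivity. He couples synchronously and replaces $|x-y|^2$ by a cost of the form
\[
|x-y|^2\big(\sigma^2+V(x)+V(y)\big),
\]
with a bounded weight $V$ constructed for the purpose. Liu, Majka and Monmarch\'e \cite{LMM} carried this method over to the Euler scheme with Lipschitz drift. Bao and Hao \cite{BH} extended it to the tamed and projected schemes. In \cite{BH} the weight is glued from three pieces, and its one-step Lyapunov inequality is checked on three regions, with a Gaussian tail correction in the innermost one.

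Two later works concern the diffusion itself. Monmarch\'e \cite{M26} bounds the synchronous coupling by a Feynman--Kac functional, which he studies through large deviations and reflection couplings. Lu \cite{Lu} removes the diffusivity condition for gradient drifts by way of uniform log-Sobolev inequalities. For the schemes of \cite{BH}, we know of no proof other than the one by weighted costs.

The aim of this note is to prove the main theorem of \cite{BH} directly. Two synchronously coupled copies approach each other at every step at which the first copy lies outside a fixed ball. It is therefore enough to know that a single chain seldom visits that ball. Run the chain for a time of order $1/(d\sigma^2)$. In a bounded region the drift has no time to act. So, for the chain to end in the ball, the noise must either hit a prescribed small target or carry the chain back from far away, and both events are unlikely. This is Lemma \ref{escape}, which replaces the construction and analysis of $V$.

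Several ingredients are borrowed. The reduction to an exponential functional of one trajectory is the discrete form of the Feynman--Kac bound in \cite{M23,M26}. The idea that strong noise keeps a process away from the non-dissipative region is used in \cite{FGS} to obtain negative Lyapunov exponents. The splitting of a sum into residue classes goes back to Hoeffding \cite[Section 5]{Hoeffding}. The algebra for the modified drifts in Lemma \ref{schemes} follows \cite{BH} and is given in full. No result of these papers is assumed.

\subsection{Weak $L^2$-Wasserstein contraction}
Let $(W_t)_{t\ge0}$ be a $d$-dimensional Brownian motion and let $\sigma\in\R$. We discretise
\[
\mathrm dX_t=b(X_t)\,\mathrm dt+\sigma\,\mathrm dW_t ,
\]
where $b:\R^d\to\R^d$ satisfies the following condition. We keep the labels of \cite{BH} and use the convention $0^0=1$.
\begin{enumerate}
\item[$({\bf A}_0)$] For some $L_0>0$, $\ell_0\ge0$ and all $x,y\in\R^d$,
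\[
|b(x)-b(y)|\le L_0\big(1+|x|^{\ell_0}+|y|^{\ell_0}\big)|x-y|.
\]
\end{enumerate}

Fix $\gamma\in(0,1/2)$. For a step size $\delta\in(0,1)$, write $\triangle W_n=W_{(n+1)\delta}-W_{n\delta}$. Both schemes have the form
\begin{equation}\label{scheme}
X_{n+1}=\pd(X_n)+\bd\big(\pd(X_n)\big)\delta+\sigma\triangle W_n,
\end{equation}
where $\pd$ is the nearest-point projection onto $D_\delta=\{x:|x|\le\rho_\delta\}$. The tamed scheme (TEM) and the projected scheme (PEM) are given by
\begin{align*}
&\text{TEM:}\quad \rho_\delta=\infty, &&\bd(x)=\frac{b(x)}{1+\delta^\gamma|x|^{\ell_0}};\\
&\text{PEM:}\quad \rho_\delta=(\delta^{-\gamma}-1)^{1/\ell_0}, &&\bd(x)=b(x).
\end{align*}
For PEM with $\ell_0=0$ we set $\rho_\delta=\infty$, which gives the classical Euler scheme.

Denote by $\mu P^{(\delta)}_{n\delta}$ the law of $X_n$ when $X_0$ has law $\mu$ and is independent of $W$. On the set $\mathscr P_2(\R^d)$ of probability measures with finite second moment, $\W_2(\mu,\nu)$ is the infimum of $(\E|X-Y|^2)^{1/2}$ over all couplings $(X,Y)$ of $\mu$ and $\nu$.

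The next two assumptions are for TEM.
\begin{enumerate}
\item[$({\bf A}_2)$] For some $L_1>0$ and all $x,y\in\R^d$,
\[
\big|b(x)|y|^{\ell_0}-b(y)|x|^{\ell_0}\big|\le L_1\big(1+|x|^{\ell_0}+|y|^{\ell_0}+|x|^{\ell_0}|y|^{\ell_0}\big)|x-y|.
\]
\item[$({\bf A}_3)$] For some $L_2,L_3,L_4>0$ and $R^*\ge0$, whenever $|x|\vee|y|>R^*$,
\begin{align*}
\langle x-y,b(x)-b(y)\rangle&\le-L_2\big(1+|x|^{\ell_0}+|y|^{\ell_0}\big)|x-y|^2,\\
\big\langle x-y,b(x)|y|^{\ell_0}-b(y)|x|^{\ell_0}\big\rangle&\le\big(L_3(1+|x|^{\ell_0}+|y|^{\ell_0})-L_4|x|^{\ell_0}|y|^{\ell_0}\big)|x-y|^2.
\end{align*}
\end{enumerate}
The last one is for PEM.
\begin{enumerate}
\item[$({\bf A}_4)$] For some $L_5,R_*>0$, whenever $|x|\vee|y|>R_*$,
\[
\langle x-y,b(x)-b(y)\rangle\le-L_5|x-y|^2.
\]
\end{enumerate}

The result to be proved is \cite[Theorem 1.1]{BH}, with some added information on the constants.

\begin{theorem}\label{main}
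Assume $({\bf A}_0)$, $({\bf A}_2)$ and $({\bf A}_3)$ for TEM, or $({\bf A}_0)$ and $({\bf A}_4)$ for PEM. Then there are $C_0,\lambda,\sigma_0,\delta_0>0$ such that
\begin{equation}\label{contraction}
\W_2\big(\mu P^{(\delta)}_{n\delta},\nu P^{(\delta)}_{n\delta}\big)\le C_0\,\e^{-\lambda n\delta}\,\W_2(\mu,\nu)
\end{equation}
for all $|\sigma|\ge\sigma_0$, $\delta\in(0,\delta_0]$, $n\ge0$ and $\mu,\nu\in\mathscr P_2(\R^d)$.

One may take $C_0=\sqrt\e$ and $\lambda=K/4$, where $K=(L_2/2)\wedge L_4$ for TEM and $K=L_5$ for PEM. The numbers $\delta_0$ and $d\sigma_0^2$ depend only on $\gamma$, $|b({\bf0})|$ and the constants in the assumptions.
\end{theorem}

\begin{remark}
The proof in \cite{BH} requires $\delta\le\big(4(2+d)(1+R^2)\sigma^2\big)^{-1}$, with $R=R^*$ or $R_*$, and gives a rate of at most $K/8$. Here one $\delta_0$, specified in \eqref{step}, serves for all $|\sigma|\ge\sigma_0$ and all $d$. Our threshold $\sigma_0$, given in \eqref{threshold}, has the same order $d^{-1/2}$ as the explicit one in \cite[Remark 1.2]{BH}. It involves higher powers of the ratio between the local Lipschitz constant and $K$, however, and we do not claim to recover the numerical value listed there.
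\end{remark}

Section \ref{sec2} states a criterion for general chains with additive Gaussian noise, checks its hypotheses for the two schemes, and proves it.

\section{A criterion for weak $L^2$-Wasserstein contraction and proof of Theorem \ref{main}}\label{sec2}

Given $\delta>0$ and a map $T:\R^d\to\R^d$, consider the chain
\begin{equation}\label{chain}
X_{n+1}=T(X_n)+\sigma\triangle W_n ,
\end{equation}
for which we keep the notation $\mu P^{(\delta)}_{n\delta}$. Let $A\ge K>0$, $R\ge0$ and $c>0$ be constants, and put
\begin{equation}\label{const}
\vv=\frac{K}{4A},\qquad r=2(1+R),\qquad M=8r\vv^{-3/2}.
\end{equation}
Our hypotheses are the following.
\begin{enumerate}
\item[$({\bf H}_1)$] $|T(x)-T(y)|^2\le\exp\big((-K+A\I_{\{|x|\le R\}})\delta\big)|x-y|^2$ for all $x,y\in\R^d$.
\item[$({\bf H}_2)$] $|T(x)-x|\le c\delta$ whenever $|T(x)|\le M$.
\item[$({\bf H}_3)$] $2A\delta\le1$ and $d\sigma^2\ge32r\vv^{-2}\big(c\vee(Ar)\big)$.
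\end{enumerate}
The indicator in $({\bf H}_1)$ involves only $x$, so only one trajectory has to be followed. Hypothesis $({\bf H}_2)$ says that a deterministic step which ends in the ball of radius $M$ is short. In particular, $T$ cannot throw a distant point close to the origin.

\begin{theorem}\label{criterion}
Under $({\bf H}_1)$--$({\bf H}_3)$, the chain \eqref{chain} satisfies \eqref{contraction} with $C_0=\sqrt\e$ and $\lambda=K/4$, for all $n\ge0$ and $\mu,\nu\in\mathscr P_2(\R^d)$.
\end{theorem}

Before proving this, we check that it applies to \eqref{scheme}, for which $T(x)=\pd(x)+\bd(\pd(x))\delta$. Take
\[
(R,K,L)=\big(R^*,\,(L_2/2)\wedge L_4,\,L_0+L_1\big)\ \text{ for TEM},\qquad (R,K,L)=(R_*,\,L_5,\,3L_0)\ \text{ for PEM}.
\]
Set $C=L(1+R^{\ell_0})^2$ and $A=2(K+C)$. With $M$ as in \eqref{const}, set
\[
M_0=2(M+|b({\bf0})|),\qquad c=|b({\bf0})|+L_0(1+2M_0^{\ell_0})M_0 .
\]
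Finally, choose $\delta_0\in(0,1)$ so that every $\delta\le\delta_0$ satisfies
\begin{equation}\label{step}
2A\delta\le1,\qquad L^2\delta^{1-2\gamma}\le K,\qquad
\begin{cases}
2L_3\delta^\gamma\le L_2&\text{for TEM},\\
\delta^\gamma(1+M_0^{\ell_0})<1&\text{for PEM}.
\end{cases}
\end{equation}
For both schemes we then have $\rho_\delta>M_0>R$.

\begin{lemma}\label{schemes}
Under the assumptions of Theorem \ref{main}, both schemes satisfy $({\bf H}_1)$ and $({\bf H}_2)$ for $\delta\in(0,\delta_0]$.
\end{lemma}

\begin{proof}
For $u,v\in D_\delta$ write $p=|u|^{\ell_0}$, $q=|v|^{\ell_0}$ and $\eta=\delta^\gamma$. We claim that
\begin{align}
|\bd(u)-\bd(v)|&\le L\min\big\{\eta^{-1},(1+p)(1+q)\big\}|u-v|,\label{lip}\\
\langle u-v,\bd(u)-\bd(v)\rangle&\le-K|u-v|^2\qquad\text{if }|u|\vee|v|>R.\label{diss}
\end{align}
For PEM these are $({\bf A}_0)$ and $({\bf A}_4)$, since $p,q\le\eta^{-1}$. For TEM,
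\[
\bd(u)-\bd(v)=\frac{b(u)-b(v)+\eta\big(qb(u)-pb(v)\big)}{Q},\qquad Q=(1+\eta p)(1+\eta q).
\]
Put $H=1+p+q+\eta pq$. By $({\bf A}_0)$ and $({\bf A}_2)$, the numerator has norm at most $LH|u-v|$. If $|u|\vee|v|>R$, then by $({\bf A}_3)$ and $2L_3\eta\le L_2$ its inner product with $u-v$ is at most $-KH|u-v|^2$. The claim follows because $1\vee(\eta H)\le Q\le H\le(1+p)(1+q)$.

Now let $u=\pd(x)$ and $v=\pd(y)$. Projection onto a closed convex set is $1$-Lipschitz, so $|u-v|\le|x-y|$. Also $|u|\le R$ if and only if $|x|\le R$. Use \eqref{diss} when $|u|\vee|v|>R$, and \eqref{lip} otherwise, to get
\[
\langle u-v,\bd(u)-\bd(v)\rangle\le\big(-K+(K+C)\I_{\{|x|\le R\}}\big)|u-v|^2 .
\]
Expanding the square and using \eqref{lip} again gives
\[
|T(x)-T(y)|^2\le\big(1-2K\delta+A\delta\I_{\{|x|\le R\}}+L^2\delta^{2-2\gamma}\big)|u-v|^2 .
\]
Since $L^2\delta^{2-2\gamma}\le K\delta$ and $1+z\le\e^z$, this proves $({\bf H}_1)$.

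By \eqref{step}, $L\delta^{1-\gamma}\le\sqrt{K\delta}\le1/2$. Hence \eqref{lip} and $|\bd|\le|b|$ give $|T(x)|\ge|u|/2-|b({\bf0})|$. If $|T(x)|\le M$, then $|u|\le M_0<\rho_\delta$, so $u=x$. By $({\bf A}_0)$ we conclude that $|T(x)-x|\le|b(x)|\delta\le c\delta$, which is $({\bf H}_2)$.
\end{proof}

We return to the general chain \eqref{chain} and introduce a time scale:
\begin{equation}\label{time}
t=\frac{16r^2}{\vv^2d\sigma^2},\qquad m=\lceil t/\delta\rceil,\qquad\text{so that}\quad(m-1)\delta<t\le m\delta .
\end{equation}
Under $({\bf H}_3)$ we have $ct\le r/2$ and $Am\delta\le At+A\delta\le1$. The next lemma is the heart of the proof.

\begin{lemma}\label{escape}
Assume $({\bf H}_2)$ and $({\bf H}_3)$. For every starting point $X_0=x\in\R^d$,
\[
\P(|X_m|\le R)\le\vv .
\]
\end{lemma}

\begin{proof}
Let $S_k=\sigma(W_{m\delta}-W_{k\delta})$ for $0\le k<m$. Let $\tau$ be the largest $k\in\{1,\dots,m-1\}$ with $|T(X_k)|>M$, and let $\tau=0$ if there is no such $k$. This is not a stopping time, but we use it only pathwise. Summing \eqref{chain} from $\tau$ onwards gives
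\[
X_m=T(X_\tau)+S_\tau+\sum_{\tau<k<m}\big(T(X_k)-X_k\big).
\]
By the choice of $\tau$, hypothesis $({\bf H}_2)$ applies to every term of the sum. The sum therefore has norm at most $c(m-1)\delta\le ct\le r/2$. As $R\le r/2$, the event $|X_m|\le R$ forces $|T(X_\tau)+S_\tau|\le r$. According to whether $\tau=0$ or $\tau\ge1$, we obtain
\begin{equation}\label{split}
\P(|X_m|\le R)\le\P\big(|T(x)+S_0|\le r\big)+\P\Big(\max_{1\le k<m}|S_k|>M-r\Big),
\end{equation}
where the last term is absent if $m=1$.

The vector $S_0$ has law $N({\bf0},sI_d)$ with $s=\sigma^2m\delta\ge\sigma^2t$. For any $y\in\R^d$, a Gaussian integral gives
\[
\E\,\e^{-|y+S_0|^2/(2r^2)}=(1+s/r^2)^{-d/2}\,\e^{-|y|^2/(2r^2+2s)}\le(1+ds/r^2)^{-1/2}\le\frac{r}{\sqrt{d\sigma^2t}}=\frac\vv4 ,
\]
where we used Bernoulli's inequality $(1+z)^d\ge1+dz$. By Markov's inequality, the first term on the right of \eqref{split} is at most $\sqrt\e\,\vv/4\le\vv/2$.

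The vectors $S_{m-1},\dots,S_1$ are successive partial sums of independent centred vectors, and $M-r\ge7r\vv^{-3/2}$. Kolmogorov's maximal inequality bounds the second term by
\[
\frac{\E|S_1|^2}{(M-r)^2}\le\frac{d\sigma^2t}{49r^2\vv^{-3}}=\frac{16}{49}\vv\le\frac\vv2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $n\ge1$, the case $n=0$ being trivial. Run \eqref{chain} from $X_0=x$ and from $Y_0=y$ with the same noise, and put $J_k=\I_{\{|X_k|\le R\}}$. The noise cancels in the difference, so $({\bf H}_1)$ gives
\begin{equation}\label{path}
|X_n-Y_n|^2\le|x-y|^2\,\e^{-Kn\delta}\exp\Big(A\delta\sum_{k<n}J_k\Big).
\end{equation}
Let $a=Am\delta\le1$, so that $\e^a-1\le2a$. By Lemma \ref{escape} and the Markov property,
\[
\E\big(\e^{aJ_{k+m}}\,\big|\,X_0,\dots,X_k\big)\le1+2a\vv\le\e^{2a\vv}=\e^{Km\delta/2},\qquad k\ge0 .
\]
Put $N=\lceil n/m\rceil$ and split the indices $k<Nm$ into residue classes modulo $m$. Then
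\[
\E\exp\Big(A\delta\sum_{k<n}J_k\Big)\le\E\exp\Big(\frac1m\sum_{j=0}^{m-1}\sum_{i=0}^{N-1}aJ_{j+im}\Big)\le\frac1m\sum_{j=0}^{m-1}\E\prod_{i=0}^{N-1}\e^{aJ_{j+im}}\le\e^a\,\e^{K(N-1)m\delta/2}.
\]
The second inequality is Jensen's. For the third, we condition successively on the factors with $i=N-1,\dots,1$ and bound the factor with $i=0$ by $\e^a$. Since $(N-1)m<n$, \eqref{path} yields
\[
\E|X_n-Y_n|^2\le\e^{a}\,\e^{-Kn\delta/2}|x-y|^2 .
\]
Integrate this against a coupling of $\mu$ and $\nu$, take the infimum over couplings, and recall that $a\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
With the constants chosen before Lemma \ref{schemes}, define $\sigma_0>0$ by
\begin{equation}\label{threshold}
d\sigma_0^2=32r\vv^{-2}\big(c\vee(Ar)\big).
\end{equation}
For $\delta\le\delta_0$ and $|\sigma|\ge\sigma_0$, Lemma \ref{schemes} gives $({\bf H}_1)$ and $({\bf H}_2)$, while $({\bf H}_3)$ holds by \eqref{step} and \eqref{threshold}. Theorem \ref{criterion} now gives \eqref{contraction}. Neither \eqref{step} nor the right side of \eqref{threshold} involves $\sigma$ or $d$.
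\end{proof}

We close with two complements, which are not needed for Theorem \ref{main}.

\begin{remark}
(1) The proof gives the prefactor $\e^{a/2}\le\e^{A(t+\delta)/2}$. In the range $\delta=O(1/(d\sigma^2))$ covered by \cite{BH}, this is $1+O(1/(d\sigma^2))$, as it is there.

(2) Theorem \ref{criterion} remains true if $({\bf H}_2)$ is weakened to
\begin{equation}\label{radial}
\big||T(x)|-|x|\big|\le c\delta\qquad\text{whenever }|T(x)|\le M .
\end{equation}
To see this, let $O_0=I_d$. Choose inductively an orthogonal matrix $O_{k+1}$, measurable with respect to $X_0,\dots,X_k$, such that $U_k=O_{k+1}T(X_k)$ and $\widetilde X_k=O_kX_k$ lie on a common half-line from the origin. The identity or a reflection will do. Then $\widetilde X_{k+1}=U_k+\sigma O_{k+1}\triangle W_k$, and the vectors $O_{k+1}\triangle W_k$ are again independent with law $N({\bf0},\delta I_d)$. Moreover $|\widetilde X_k|=|X_k|$, $|U_k|=|T(X_k)|$ and $|U_k-\widetilde X_k|=\big||T(X_k)|-|X_k|\big|$. So the proof of Lemma \ref{escape} applies with $(\widetilde X_k,U_k)$ in place of $(X_k,T(X_k))$.

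This covers the abstract scheme of \cite[Theorem 2.4]{BH}, with our threshold on $\sigma$ in place of theirs. In their notation, and for small $\delta$, expanding the square as in Lemma \ref{schemes} gives our $({\bf H}_1)$ with $K=K_R^*$ and $A=K+2C_R$. Their growth condition gives $|T(x)|\ge|\pd(x)|/2-\psi_1(1)$. Thus $|T(x)|\le M$ implies $|\pd(x)|\le M_1:=2(M+\psi_1(1))$. For $\delta\le\delta^*_{M_1+1}$ their condition on $\pd$ then forces $|\pd(x)|=|x|$, and \eqref{radial} holds with $c=\psi_1(M_1)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BH} Bao, J. and Hao, J.: $L^2$-Wasserstein contraction of modified Euler schemes for SDEs with high diffusivity and applications, arXiv:2411.01731.

\bibitem{BMW} Bao, J., Majka, M.B. and Wang, J.: Geometric ergodicity of modified Euler schemes for SDEs with super-linearity, arXiv:2412.19377.

\bibitem{Eberle} Eberle, A.: Reflection couplings and contraction rates for diffusions, \emph{Probab. Theory Related Fields} {\bf 166} (2016), 851--886.

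\bibitem{EM} Eberle, A. and Majka, M.B.: Quantitative contraction rates for Markov chains on general state spaces, \emph{Electron. J. Probab.} {\bf 24} (2019), Paper No. 26.

\bibitem{FGS} Flandoli, F., Gess, B. and Scheutzow, M.: Synchronization by noise, \emph{Probab. Theory Related Fields} {\bf 168} (2017), 511--556.

\bibitem{Hoeffding} Hoeffding, W.: Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} {\bf 58} (1963), 13--30.

\bibitem{LMM} Liu, L., Majka, M.B. and Monmarch\'e, P.: $L^2$-Wasserstein contraction for Euler schemes of elliptic diffusions and interacting particle systems, \emph{Stochastic Process. Appl.} {\bf 179} (2025); arXiv:2310.15897.

\bibitem{Lu} Lu, Y.: Uniform functional inequalities, Wasserstein and entropic contraction for Langevin diffusion without global dissipativity, arXiv:2612.47142.

\bibitem{M23} Monmarch\'e, P.: Wasserstein contraction and Poincar\'e inequalities for elliptic diffusions with high diffusivity, \emph{Ann. H. Lebesgue} {\bf 6} (2023), 941--973.

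\bibitem{M26} Monmarch\'e, P.: Long-time $L^p$ Wasserstein contraction for diffusion processes without global dissipativity, arXiv:2603.00773.

\end{thebibliography}

\end{document}
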